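\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[sf,bf,compact]{titlesec}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\us}{u^\star}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{Sparse Bayesian Learning:\\ Global Reconstruction Bounds for the EM Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse Bayesian learning chooses the variances of a Gaussian prior by maximizing a nonconcave marginal likelihood, classically with the EM algorithm. We prove that, in the underdetermined regime and from a flat initialization, this algorithm recovers every $s$-sparse vector in $\R^d$ from order $s\log(ed/s)$ sub-Gaussian measurements at a linear rate. Under Gaussian noise, all its limit points attain the minimax rate once the noise variance is inflated by a logarithmic factor, and such an inflation is needed to prevent overfitting. The analysis establishes a form of \emph{approximate decomposability} for a penalty that is neither convex nor separable.
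\end{abstract}

\section{Introduction}
An $s$-sparse vector in $\R^d$ can be stably reconstructed from $n\asymp s\log(ed/s)$ linear measurements, and no smaller order suffices \cite{CRT,FR}. With noise of variance $\sigma^2$ and normalized columns, the minimax squared error is of order $\sigma^2s\log(ed/s)$ \cite{RWY}. These two benchmarks are the standard against which methods for sparse inverse problems are judged.

Sparse Bayesian learning (SBL), also called automatic relevance determination, is among the most widely used of these methods \cite{MacKay,Tipping,WR04}. Each coordinate of the unknown receives a centered Gaussian prior with its own variance, the variances are fitted by maximizing the marginal likelihood, and the reconstruction is the resulting posterior mean. The method underlies the relevance vector machine \cite{Tipping}, Bayesian compressive sensing \cite{JXC}, and algorithms for brain imaging \cite{WN09}. The classical way to fit the variances is the expectation-maximization (EM) algorithm. Since the marginal likelihood can have many local maxima, it is not clear that EM finds the sparse solution.

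Existing theory leaves this question open. Wipf and Rao \cite{WR04} showed that, without noise, the global optimum corresponds to the sparsest solution. Spurious optima have been excluded when the nonzero entries have widely separated magnitudes \cite{WR05,WRN}. A different implementation, by reweighted $\ell_1$ minimization, starts from basis pursuit and inherits its guarantees \cite{WN08,WN10}. Greedy variants have guarantees under coherence conditions \cite{AG}, which require order $s^2$ measurements, and support recovery has been established when many measurement vectors are available \cite{KM}. Recent work develops algorithmic frameworks and faster updates \cite{YSS,BCCR,OEPW} and a large-system analysis \cite{XS}. The work closest to ours is that of Yee and Atchad\'e \cite{YA}. For forward maps with orthogonal columns, so that $n\ge d$, they prove that EM converges and that a thresholded estimator has squared error of order $\sigma^2 s\log d$. They pose the extension to non-orthogonal maps as an open problem. To our knowledge, neither benchmark has been established for the EM iteration when $n<d$.

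In this paper we establish both. Our analysis has a parallel in the work of Sanz-Alonso and Waniorek \cite{SW}, who study convex \emph{maximum a posteriori} estimators under gamma hyperpriors. In their model a parameter $\eta$ bounds the fitted variances from below. They show that the induced regularizer agrees with a decomposable one \cite{NRWY} up to a slack controlled by $\eta$, and they carry this slack through the error analysis. Their theorem does not apply to SBL, whose penalty is a log-determinant that couples all the variances and is not close to a norm. Their strategy, however, enters our bound on the limit points. For the iterates, we show that the log-determinant is approximately decomposable whenever most variances lie near a common \emph{floor} $\eta$ and only $O(s)$ lie far above it. We then prove that EM preserves this configuration while lowering the floor by itself.

\subsection*{Outline and Main Contributions}
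Section \ref{sec:problem} describes the model and the algorithm. Section \ref{sec:theory} contains the deterministic theory, which Section \ref{sec:rates} applies to noiseless and noisy data. Proofs are given in Section \ref{sec:proofs} and the appendices, and Section \ref{sec:conclusions} discusses limitations. Our contributions are the following:
\begin{itemize}
\item Lemma \ref{lem:decomp} establishes approximate decomposability of the SBL objective. Theorem \ref{thm:main}, our main result, uses it to bound the error of the EM iterates, with no condition on the magnitudes of the nonzero entries.
\item Corollary \ref{cor:exact} proves exact recovery from order $s\log(ed/s)$ measurements, at a linear rate and without knowledge of $s$.
\item Theorem \ref{thm:limit} and Corollary \ref{cor:noise} give the minimax rate for sparse and approximately sparse unknowns, and a faster rate for strong signals. Proposition \ref{prop:overfit} shows that SBL run with the true noise variance overfits when $d/n$ is large.
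\end{itemize}

\section{Problem Formulation}\label{sec:problem}
We observe
\begin{equation}\label{eq:data}
y=A\us+\eps,
\end{equation}
where $A\in\R^{n\times d}$ has columns $A_j$ of roughly unit length and $d\gg n$. We write $A_J$ for the columns indexed by $J$, and $\|\cdot\|$ for the Euclidean and operator norms. The notation $a\lesssim b$ means $a\le Cb$ for a universal constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The constants $c,C>0$ may change from line to line.

SBL uses the working model $u\sim\Nc(0,D_\theta)$, $y|u\sim\Nc(Au,\lambda I)$, where $D_\theta=\mathrm{diag}(\theta)$ and $\lambda\ge0$ is fixed. The case $\lambda=0$ is the noiseless method of \cite{WR04}. Maximizing the marginal likelihood amounts to minimizing
\[
\Ls(\theta):=\log\det\Sigma+E(\theta),\qquad \Sigma:=\lambda I+AD_\theta A^T,\qquad E(\theta):=y^T\Sigma^{-1}y.
\]
Define the following functions of $\theta$:
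\[
q_j:=A_j^T\Sigma^{-1}y,\qquad b_j:=A_j^T\Sigma^{-1}A_j,\qquad p_j:=\theta_jq_j^2,\qquad \ell_j:=\theta_jb_j.
\]
The posterior mean and variance of the $j$th coordinate are $u_j:=\theta_jq_j$ and $v_j:=\theta_j(1-\ell_j)$. The EM update \cite{Tipping,WR04} is
\begin{equation}\label{eq:EM}
\theta_j^+:=u_j^2+v_j=\rho_j\theta_j,\qquad \rho_j:=1-\ell_j+p_j.
\end{equation}
We study the iterates $\theta^{t+1}=(\theta^t)^+$ from the flat initialization $\theta^0=(\eta_0,\dots,\eta_0)$, $\eta_0>0$, and the reconstructions $u^t:=u(\theta^t)$.

For a set of indices $T$, put
\[
B_T:=\lambda I+\sum_{j\notin T}\theta_jA_jA_j^T,\qquad \tilde b_j:=A_j^TB_{\{j\}}^{-1}A_j.
\]
The next lemma collects elementary properties of the update. Part (iii) is the usual monotonicity of EM. A proof is included in Appendix \ref{app:EM}.

\begin{lemma}\label{lem:EM}
Let $\theta\in(0,\infty)^d$, and suppose that $A_j\ne0$ and $B_{\{j\}}\succ0$ for all $j$.
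\begin{enumerate}[(i)]
\item We have $\sum_j\ell_j\le n$, $\sum_jp_j\le E(\theta)$, and
\[
\frac1{b_j}=\theta_j+\frac1{\tilde b_j},\qquad \frac1{v_j}=\frac1{\theta_j}+\tilde b_j,\qquad \tilde b_j-b_j=\ell_j\tilde b_j.
\]
\item The inverse variances satisfy
\begin{equation}\label{eq:precision}
b_j-q_j^2\ \le\ \frac1{\theta_j^+}-\frac1{\theta_j}=\frac{b_j-q_j^2}{\rho_j}\ \le\ \tilde b_j-\frac{q_j^2}{1+p_j}.
\end{equation}
\item If $\theta'$ equals $\theta^+$ on a set $J$ and equals $\theta$ elsewhere, then
\[
E(\theta')\le E(\theta)+\sum_{j\in J}\Bigl(\frac{u_j^2}{\theta_j^+}-p_j\Bigr),\qquad
\Ls(\theta')\le\Ls(\theta)-\sum_{j\in J}(\rho_j-1-\log\rho_j).
\]
\end{enumerate}
\end{lemma}

\section{Theoretical Framework}\label{sec:theory}
Throughout this section $s\ge1$ is an integer and $S$ is a set with $\supp(\us)\subset S$ and $|S|\le s$. Subsection \ref{ssec:decomp} identifies a region where the objective is approximately decomposable. Subsection \ref{ssec:main} shows that EM stays in that region.

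\subsection{Approximate Decomposability}\label{ssec:decomp}
We use the following condition on the forward map.

\begin{definition}\label{def:regular}
Let $m\ge1$ be an integer and $0<\delta\le10^{-6}$. The map $A$ is $(m,\delta)$-regular if $n\le\delta^2d$ and:
\begin{enumerate}
\item[(A1)] $\frac12\|x\|^2\le\|Ax\|^2\le2\|x\|^2$ for all $x$ with at most $2m$ nonzero entries.
\item[(A2)] $\frac d{2n}I\preceq AA^T\preceq\frac{2d}nI$, and $\|A_J\|^2\le\sqrt\delta\,\frac dn$ whenever $|J|\le\delta d$.
\item[(A3)] For every $M\succeq0$, all but at most $\delta d/4$ indices $j$ satisfy $|A_j^TMA_j-\frac1n\Tr M|\le\delta\|M\|$.
\end{enumerate}
\end{definition}

Condition (A1) is a restricted isometry property, and it forces $2m\le n$. Conditions (A2) and (A3) say that the columns are spread evenly over $\R^n$. By (A2), $B_{\{j\}}\succ0$ for all positive $\theta$, so the iterates are well defined and positive even if $\lambda=0$.

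We call $A$ \emph{sub-Gaussian} if the entries of $\sqrt nA$ are independent with mean zero, variance one, and sub-Gaussian norm at most $\kappa$. Constants in statements about such maps may depend on $\kappa$.

\begin{lemma}\label{lem:random}
For every sufficiently small $\delta$ there are $C,c>0$, depending on $\delta$ and $\kappa$, such that the following holds. If $1\le m\le d$ and $Cm\log(ed/m)\le n\le d/C$, then a sub-Gaussian map is $(m,\delta)$-regular with probability at least $1-e^{-cn}$.
\end{lemma}

\begin{definition}\label{def:floor}
Given $m$ and $\delta$, a vector $\theta\in(0,\infty)^d$ has floor $\eta>0$ if:
\begin{enumerate}
\item[(F1)] $\eta/2\le\theta_j\le2\eta$ for all but at most $\delta d/2$ indices $j$.
\item[(F2)] The active set $T(\theta,\eta):=S\cup\{j:\theta_j>480\eta\}$ has at most $m$ elements.
\end{enumerate}
\end{definition}

The coordinates near the floor act together like additional white noise of variance $d\eta/n$. Relative to that noise, the active coordinates decouple.

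\begin{lemma}[Approximate decomposability]\label{lem:decomp}
Let $A$ be $(m,\delta)$-regular, let $\theta$ have floor $\eta$, and set $\nu:=\lambda+d\eta/n$. For every $T\supset T(\theta,\eta)$ with $|T|\le2m$, writing $D_T=\mathrm{diag}(\theta_j)_{j\in T}$,
\begin{gather}
\tfrac{\nu}{8}I\preceq B_T\preceq5\nu I,\label{eq:bulk}\\
D_T+\tfrac{\nu}{16}I\preceq(A_T^T\Sigma^{-1}A_T)^{-1}\preceq D_T+10\nu I,\label{eq:quad}\\
\Bigl|\log\det\Sigma-\log\det B_T-\sum_{j\in T}\log\Bigl(1+\frac{\theta_j}{\nu}\Bigr)\Bigr|\le3|T|.\label{eq:logdet}
\end{gather}
\end{lemma}

Lemmas \ref{lem:random} and \ref{lem:decomp} are proved in Appendix \ref{app:decomp}. As in \cite{SW}, the comparison with a decomposable function has a multiplicative slack, in \eqref{eq:quad}, and an additive one, in \eqref{eq:logdet}. Here it holds only on part of the parameter space, so the main task is to show that the iterates remain there.

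\subsection{General Bound along the EM Path}\label{ssec:main}
Define two decreasing sequences, both computable while the algorithm runs, by
\begin{equation}\label{eq:eta}
\frac1{\eta_{t+1}}:=\frac1{\eta_t}+\frac1n\Tr\Sigma(\theta^t)^{-1},\qquad \nu_t:=\lambda+\frac dn\eta_t.
\end{equation}

\begin{theorem}\label{thm:main}
There are universal constants $K\in\mathbb N$ and $\delta_0>0$ with the following property. Let $A$ be $(m,\delta)$-regular with $m=Ks$ and $\delta\le\delta_0$. Let $\lambda\ge0$ and suppose that $\|y\|^2\le s\nu_0$. Then, for every $t\ge0$ such that $\|\eps\|^2\le s\nu_t$, the iterate $\theta^t$ has floor $\eta_t$,
\begin{equation}\label{eq:mainbound}
\|u^t-\us\|^2\lesssim s\lambda+\frac{sd}{n}\eta_t,
\end{equation}
and
\begin{equation}\label{eq:clock}
\frac1{10\nu_t}\le\frac1{\eta_{t+1}}-\frac1{\eta_t}\le\frac8{\nu_t}.
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:main}. The theorem is deterministic, and its condition on the initialization holds as soon as
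\begin{equation}\label{eq:init}
\eta_0\ge\frac nd\|y\|^2.
\end{equation}
The first term in \eqref{eq:mainbound} is an estimation error. The second is the price of a positive floor, and it corresponds to the term $\mathcal E_\eta$ of \cite{SW}. There the user chooses $\eta$, whereas here \eqref{eq:clock} shows that the algorithm reduces it automatically.

The interpretation of EM as reweighted least squares with self-adjusting smoothing is due to Wipf and Nagarajan \cite{WN10}. Explicit smoothing schedules are analyzed in \cite{DDFG}, and the device of keeping iterates sparse along a continuation path appears in \cite{XZ}. Theorem \ref{thm:main} shows that EM follows such a path although none is imposed.

\section{Reconstruction Error for Sparse Bayesian Learning}\label{sec:rates}
We now derive the two benchmarks from Theorem \ref{thm:main}. The proofs are in Section \ref{sec:proofs}.

\subsection{Exact and Stable Recovery}

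\begin{corollary}\label{cor:exact}
Let $A$ be sub-Gaussian with $1\le s\le d$ and $Cs\log(ed/s)\le n\le d/C$. Run EM with $\lambda=0$ and \eqref{eq:init}. With probability at least $1-e^{-cn}$, the following hold for all $s$-sparse $\us$ simultaneously.
\begin{enumerate}[(i)]
\item If $\eps=0$, then for all $t\ge0$
\[
\|u^t-\us\|^2\lesssim s\nu_0\exp\Bigl(-\frac{nt}{11d}\Bigr).
\]
\item If $\|\eps\|\le\zeta$ with $0<\zeta^2\le s\nu_0$, and $t$ is the last iteration with $s\nu_t\ge\zeta^2$, then $\|u^t-\us\|\lesssim\zeta$.
\end{enumerate}
\end{corollary}

With equality in \eqref{eq:init}, part (i) gives relative error $\beta$ after $O\bigl(\frac dn\log\frac{es}{\beta}\bigr)$ iterations, whatever the ratio between the largest and smallest nonzero entries. The time scale $d/n$ is exact for the variances: by (F1) and \eqref{eq:clock}, most of them are at least $\frac12\eta_0e^{-8nt/d}$ at iteration $t$.

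\subsection{Minimax and Oracle Rates}
For random noise, a bound of order $\|\eps\|$ is pessimistic. The next result shows that, for $\lambda>0$, the final error depends only on the correlations between the noise and the columns.

\begin{theorem}\label{thm:limit}
In the setting of Theorem \ref{thm:main}, let $\lambda>0$, $\|\eps\|^2\le s\lambda$, and $k:=|S|\ge1$. Put $w:=A^T\eps$ and
\[
\xi:=\sum_{j\in S}w_j^2+\sum_{j\notin S}w_j^2\,\mathbf 1\{|w_j|>c_0\sqrt\lambda\},
\]
where $c_0>0$ is a small universal constant. Then
\[
\limsup_{t\to\infty}\|u^t-\us\|^2\lesssim k\lambda+\xi.
\]
If also $\min_{j\in S}(\us_j)^2\ge C(k\lambda+\xi)$, the right-hand side can be replaced by $\lambda+\xi$.
\end{theorem}

To cover approximately sparse unknowns, let $e_k(\us)$ be the $\ell_1$ distance from $\us$ to the set of $k$-sparse vectors.

\begin{corollary}\label{cor:noise}
Let $A$ be sub-Gaussian with $1\le k\le d$ and $Ck\log(ed/k)\le n\le d/C$. Let $\eps\sim\Nc(0,\sigma^2I)$ be independent of $A$, where $\sigma>0$. Fix $\us\in\R^d$ and run EM with \eqref{eq:init}. Each of the following holds with probability at least $1-e^{-cn}-2/d$.
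\begin{enumerate}[(i)]
\item If $\lambda\ge C\bigl(\sigma^2\log(ed/k)+e_k(\us)^2/k^2\bigr)$, then $\limsup_t\|u^t-\us\|^2\lesssim k\lambda$.
\item If $\lambda\ge C\sigma^2\log d$ and $\us$ has exactly $k$ nonzero entries, each of magnitude at least $C\sqrt{k\lambda}$, then $\limsup_t\|u^t-\us\|^2\lesssim k\sigma^2+\lambda$.
\end{enumerate}
\end{corollary}

For $k$-sparse $\us$, the smallest $\lambda$ allowed in (i) gives the minimax rate $\sigma^2k\log(ed/k)$. The choice $\lambda\asymp\sigma^2\log d$ needs no knowledge of $k$. If $\sum_j|\us_j|^q\le R_q$ with $0<q\le1$, then $e_k(\us)/k\le(R_q/k)^{1/q}$. Taking $k=\lceil R_q(\sigma^2\log d)^{-q/2}\rceil$, when the sample size permits it, gives the bound $R_q(\sigma^2\log d)^{1-q/2}+\sigma^2\log d$, whose first term is the minimax rate of \cite{RWY}. Part (ii) gives $\sigma^2(k+\log d)$. For $k\ge\log d$ this is the error of least squares on the true support, whereas the Lasso at the corresponding tuning retains a bias however strong the signal is \cite{Bellec}.

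\subsection{Necessity of Variance Inflation}
The natural Bayesian choice is $\lambda=\sigma^2$. It fails when $d/n$ is large, whichever algorithm is used to minimize $\Ls$.

\begin{proposition}\label{prop:overfit}
Let $A$ have independent $\Nc(0,1/n)$ entries with $C\log d\le n\le d/2$, and let $\eps\sim\Nc(0,\sigma^2I)$. If $0<\lambda\le c\sigma^2\log(ed/n)$, then with probability at least $1-e^{-cn}$ every local minimizer $\theta$ of $\Ls$ on $[0,\infty)^d$ satisfies
\[
\|A(u(\theta)-\us)\|^2\ge n\sigma^2/4.
\]
\end{proposition}

In contrast, for $k$-sparse $\us$ the limit points in Corollary \ref{cor:noise}(i) are sparse, so by (A1) their squared prediction error is of order at most $k\lambda$.

\section{Proof of Reconstruction Error for Sparse Bayesian Learning}\label{sec:proofs}
Fix $\delta\le\delta_0$ small enough for Lemma \ref{lem:random} to apply.

\subsection{Exact and Stable Recovery}
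\begin{proof}[Proof of Corollary \ref{cor:exact}]
By Lemma \ref{lem:random}, $A$ is $(Ks,\delta)$-regular with the stated probability. Since $\nu_t=d\eta_t/n$, inequality \eqref{eq:clock} reads
\[
1+\frac n{10d}\le\frac{\nu_t}{\nu_{t+1}}\le1+\frac{8n}d
\]
as long as $\|\eps\|^2\le s\nu_t$. Part (i) follows from the lower bound and \eqref{eq:mainbound}. In part (ii), the lower bound shows that the last iteration exists. The upper bound gives $s\nu_t\le2s\nu_{t+1}<2\zeta^2$, and \eqref{eq:mainbound} concludes.
\end{proof}

\subsection{Minimax and Oracle Rates}
\begin{proof}[Proof of Theorem \ref{thm:limit}]
\emph{Step 1: limit points.} Theorem \ref{thm:main} applies for all $t$, and $\eta_t\to0$ by \eqref{eq:clock}. We have $\Ls(\theta)\ge n\log\lambda+\log(1+\theta_j/(2\lambda))$ for every $j$. Hence Lemma \ref{lem:EM}(iii) shows that $(\theta^t)$ is bounded, that $\Ls(\theta^t)$ decreases to a finite limit $\Ls_\infty$, and that $\rho_j(\theta^t)\to1$ for all $j$.

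Let $\Omega$ be the set of limit points of $(\theta^t)$. All quantities in Section \ref{sec:problem} are continuous on $[0,\infty)^d$ because $\lambda>0$. Thus every $\theta\in\Omega$ satisfies $\Ls(\theta)=\Ls_\infty$ and $p_j=\ell_j$ for all $j$. By (F2), it also satisfies $|S\cup\supp\theta|\le m$.

The sum $\sum_{j\in S}1/\theta_j^t$ is positive, and by \eqref{eq:precision} its increments equal $\sum_{j\in S}(b_j-q_j^2)(\theta^t)+o(1)$. The upper limit of these increments is therefore nonnegative. Since $b_j\le2/\lambda$, there is $\theta^\circ\in\Omega$ with
\begin{equation}\label{eq:good}
\lambda\|q_S(\theta^\circ)\|^2\le2k.
\end{equation}

\emph{Step 2: approximate decomposability on $\Omega$.} Fix $\theta\in\Omega$ and let $T=S\cup\supp\theta$, so that $B_T=\lambda I$. By (A1) and the identities \eqref{eq:woodbury}, with $z_j:=\theta_j/\lambda$,
\[
\ell_j\asymp\min(z_j,1),\qquad \sum_j\log(1+z_j/2)\le\log\det(\Sigma/\lambda)\le\sum_j\log(1+2z_j).
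\]
Put $x_j:=|u_j|/\sqrt\lambda$. Then $x_j^2=z_jp_j=z_j\ell_j$, and consequently
\[
\ell_j\asymp\min(x_j,1),\qquad z_j\lesssim\min(x_j,1)+x_j^2,\qquad 1+z_j\asymp1+x_j^2.
\]
Since $y-Au=\lambda\Sigma^{-1}y$, we have $E=\|y-Au\|^2/\lambda+\sum_jp_j$. Thus
\[
\Ls(\theta)=n\log\lambda+\frac{\|y-Au\|^2}{\lambda}+\mathsf R,\qquad \mathsf R:=\log\det(\Sigma/\lambda)+\sum_j\ell_j.
\]
Let $\Delta:=u-\us$ and define
\[
X:=\frac{\|\Delta\|^2}{\lambda},\qquad N:=\sum_{j\notin S}\min(x_j,1),\qquad \mathsf R^\star:=\sum_{j\in S}\log\Bigl(1+\frac{(\us_j)^2}{\lambda}\Bigr).
\]
The function $x\mapsto\log(1+x^2)$ is $1$-Lipschitz, so the preceding estimates give
\begin{equation}\label{eq:sandwich}
cN-\sqrt{kX}-Ck\le\mathsf R-\mathsf R^\star\le C(N+X+k).
\end{equation}
Here $N$ is a capped $\ell_1$ penalty. As in the theory of concave regularization \cite{ZZ}, it absorbs the small noise correlations. Using $x_j\le\min(x_j,1)+x_j^2$ for the indices $j\notin S$ with $|w_j|\le c_0\sqrt\lambda$, and Cauchy--Schwarz for the others,
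\begin{equation}\label{eq:noise}
|\langle w,\Delta\rangle|/\lambda\le c_0(N+X)+\sqrt{X\xi/\lambda}.
\end{equation}
Moreover, $\|y-Au\|^2=\|\eps\|^2+\|A\Delta\|^2-2\langle w,\Delta\rangle$, and $\|A\Delta\|^2/\lambda\asymp X$ by (A1). Set $\Ls^\star:=n\log\lambda+\|\eps\|^2/\lambda+\mathsf R^\star$. For $c_0$ small, \eqref{eq:sandwich}, \eqref{eq:noise} and Young's inequality yield
\begin{equation}\label{eq:twosided}
c(X+N)-C(k+\xi/\lambda)\le\Ls_\infty-\Ls^\star\le C(X+N+k+\xi/\lambda).
\end{equation}

\emph{Step 3: conclusion.} We have $q=A^T(\eps-A\Delta)/\lambda$, and $\Delta_jq_j=p_j=\ell_j$ for $j\notin S$. Computing $\langle\Delta,q\rangle$ in these two ways gives
\[
\|A\Delta\|^2/\lambda+\sum_{j\notin S}\ell_j=\langle w,\Delta\rangle/\lambda-\langle\Delta_S,q_S\rangle.
\]
By \eqref{eq:noise} and Young's inequality, every point of $\Omega$ therefore satisfies
\begin{equation}\label{eq:stationary}
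X+N\lesssim\lambda\|q_S\|^2+\xi/\lambda.
\end{equation}
At $\theta^\circ$, inequalities \eqref{eq:good}, \eqref{eq:stationary} and the upper bound in \eqref{eq:twosided} give $\Ls_\infty-\Ls^\star\le C(k+\xi/\lambda)$. The lower bound in \eqref{eq:twosided} then gives $X\lesssim k+\xi/\lambda$ on all of $\Omega$. This is the first claim.

Under the additional hypothesis, the first claim implies that $|u_j|\ge|\us_j|/2$ for $j\in S$ at every point of $\Omega$. Hence $|q_j|=\ell_j/|u_j|\le2/|\us_j|$ and $\lambda\|q_S\|^2\lesssim1$. The second claim follows from \eqref{eq:stationary}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noise}]
Let $s:=\lfloor c_1n/\log(ed/n)\rfloor$. For $c_1$ small and then $C$ large, Lemma \ref{lem:random} applies with $m=Ks$, and we have $s\ge2k$ and $s\gtrsim n/\log(ed/k)$. With probability at least $1-e^{-cn}$, the map $A$ is $(Ks,\delta)$-regular and $\|\eps\|^2\le2n\sigma^2$. Given a regular $A$ and a set $J$ with $|J|\le2k$, Gaussian concentration gives
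\begin{equation}\label{eq:gauss}
\mathbb P\bigl(\|A_J^T\eps\|>\sqrt2\,\sigma(\sqrt{|J|}+x)\bigr)\le e^{-x^2/2},\qquad x>0.
\end{equation}

(i) Let $S$ index the $2k$ largest entries of $\us$ in magnitude, and set $\omega:=e_k(\us)/\sqrt k$. Split the sorted entries into blocks of size $k$. The Euclidean norm of each block is at most $k^{-1/2}$ times the $\ell_1$ norm of the preceding one, so $\|\us_{S^c}\|\le\omega$ and $\|A\us_{S^c}\|\le\sqrt2\,\omega$.

We apply Theorem \ref{thm:limit} to the unknown $\us_S$ and the noise $\eps':=\eps+A\us_{S^c}$. This is allowed because $\|\eps'\|^2\le4n\sigma^2+4\omega^2\le s\lambda$. By \eqref{eq:gauss} and a union bound, with probability at least $1-1/d$,
\[
\max_{|J|=2k}\|A_J^T\eps'\|^2\le C'\bigl(\sigma^2k\log(ed/k)+\omega^2\bigr)\le c_0^2k\lambda,
\]
where $C'$ is universal. Then fewer than $k$ entries of $A^T\eps'$ exceed $c_0\sqrt\lambda$ in magnitude, and $\xi\le2c_0^2k\lambda$. The claim follows since $\omega^2\lesssim k\lambda$.

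(ii) Take $S=\supp(\us)$. By \eqref{eq:gauss}, with probability at least $1-2/d$ we have $\|w\|_\infty\le c_0\sqrt\lambda$ and $\xi=\|w_S\|^2\lesssim\sigma^2(k+\log d)$. The second claim of Theorem \ref{thm:limit} applies.
\end{proof}

\subsection{Necessity of Variance Inflation}
\begin{proof}[Proof of Proposition \ref{prop:overfit}]
We use the quotient property of Gaussian matrices in its dual form \cite[Section 11.3]{FR}: if $d\ge2n$, then with probability at least $1-e^{-cn}$,
\[
\|r\|\lesssim\sqrt{n/\log(ed/n)}\,\|A^Tr\|_\infty\qquad\text{for all }r\in\R^n.
\]
With probability at least $1-e^{-cn}$ we also have $\max_j\|A_j\|^2\le2$ and $\|\eps\|\ge\frac34\sigma\sqrt n$. At a local minimizer, $\partial_j\Ls=b_j-q_j^2\ge0$, so $q_j^2\le2/\lambda$ for all $j$. The residual $r=y-Au(\theta)$ thus satisfies $\|A^Tr\|_\infty=\lambda\|q\|_\infty\le\sqrt{2\lambda}$. For $c$ small this gives $\|r\|\le\frac14\sigma\sqrt n$, and $A(u(\theta)-\us)=\eps-r$ has norm at least $\frac12\sigma\sqrt n$.
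\end{proof}

\section{Conclusions}\label{sec:conclusions}
We have shown that the EM algorithm for SBL meets the sample size and error benchmarks of sparse recovery. The iterates remain in a region where the objective is approximately decomposable, and the floor that defines this region decreases without any schedule being imposed.

Several questions remain. Our constants are large, and we need $d/n$ to exceed a constant, so the results do not locate a phase transition. Coherent forward maps, for which SBL is often preferred in practice, are not regular. For $\lambda>0$ we bound every limit point but do not prove that there is only one. Finally, we keep $\lambda$ fixed, and we do not treat the faster update of MacKay \cite{MacKay}, under which the small variances can change by a large factor in one step.

\begin{thebibliography}{99}\small
\bibitem{AG} S. Ament and C. Gomes, \emph{Sparse Bayesian learning via stepwise regression}, ICML, 2021.
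\bibitem{BCCR} R. Balaji, K.-L. Chen, D. Cabric, and B. D. Rao, \emph{Sparse Bayesian learning algorithms revisited: from learning majorizers to structured algorithmic learning using neural networks}, arXiv:2604.02513, 2026.
\bibitem{Bellec} P. C. Bellec, \emph{The noise barrier and the large signal bias of the Lasso and other convex estimators}, arXiv preprint, 2018.
\bibitem{CRT} E. J. Cand\`es, J. Romberg, and T. Tao, \emph{Stable signal recovery from incomplete and inaccurate measurements}, Comm. Pure Appl. Math., 59 (2006).
\bibitem{DDFG} I. Daubechies, R. DeVore, M. Fornasier, and C. S. G\"unt\"urk, \emph{Iteratively reweighted least squares minimization for sparse recovery}, Comm. Pure Appl. Math., 63 (2010).
\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}, Birkh\"auser, 2013.
\bibitem{JXC} S. Ji, Y. Xue, and L. Carin, \emph{Bayesian compressive sensing}, IEEE Trans. Signal Process., 56 (2008).
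\bibitem{KM} S. Khanna and C. R. Murthy, \emph{On the support recovery of jointly sparse Gaussian sources via sparse Bayesian learning}, IEEE Trans. Inform. Theory, 68 (2022).
\bibitem{MacKay} D. J. C. MacKay, \emph{Bayesian interpolation}, Neural Comput., 4 (1992).
\bibitem{NRWY} S. Negahban, P. Ravikumar, M. J. Wainwright, and B. Yu, \emph{A unified framework for high-dimensional analysis of M-estimators with decomposable regularizers}, Statist. Sci., 27 (2012).
\bibitem{OEPW} E. Ollila, M. Esfandiari, D. P. Palomar, and X. Wang, \emph{Efficient SCA algorithms for sparse Bayesian learning}, arXiv:2610.34888, 2026.
\bibitem{RWY} G. Raskutti, M. J. Wainwright, and B. Yu, \emph{Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls}, IEEE Trans. Inform. Theory, 57 (2011).
\bibitem{SW} D. Sanz-Alonso and N. Waniorek, \emph{Hierarchical Bayesian inverse problems: a high-dimensional statistics viewpoint}, arXiv preprint, 2024.
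\bibitem{Tipping} M. E. Tipping, \emph{Sparse Bayesian learning and the relevance vector machine}, J. Mach. Learn. Res., 1 (2001).
\bibitem{Vershynin} R. Vershynin, \emph{Introduction to the non-asymptotic analysis of random matrices}, in Compressed Sensing, Cambridge University Press, 2012.
\bibitem{Wainwright} M. J. Wainwright, \emph{High-Dimensional Statistics}, Cambridge University Press, 2019.
\bibitem{WN08} D. Wipf and S. Nagarajan, \emph{A new view of automatic relevance determination}, NIPS, 2007.
\bibitem{WN09} D. Wipf and S. Nagarajan, \emph{A unified Bayesian framework for MEG/EEG source imaging}, NeuroImage, 44 (2009).
\bibitem{WN10} D. Wipf and S. Nagarajan, \emph{Iterative reweighted $\ell_1$ and $\ell_2$ methods for finding sparse solutions}, IEEE J. Sel. Top. Signal Process., 4 (2010).
\bibitem{WR04} D. Wipf and B. D. Rao, \emph{Sparse Bayesian learning for basis selection}, IEEE Trans. Signal Process., 52 (2004).
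\bibitem{WR05} D. Wipf and B. D. Rao, \emph{Comparing the effects of different weight distributions on finding sparse representations}, NIPS, 2005.
\bibitem{WRN} D. Wipf, B. D. Rao, and S. Nagarajan, \emph{Latent variable Bayesian models for promoting sparsity}, IEEE Trans. Inform. Theory, 57 (2011).
\bibitem{XS} F. Xiao and D. T. M. Slock, \emph{Large-system analysis of sparse Bayesian learning}, arXiv:2609.06560, 2026.
\bibitem{XZ} L. Xiao and T. Zhang, \emph{A proximal-gradient homotopy method for the sparse least-squares problem}, SIAM J. Optim., 23 (2013).
\bibitem{YA} C. C. Yee and Y. F. Atchad\'e, \emph{On the sparse Bayesian learning of linear models}, arXiv:1502.03416, 2015.
\bibitem{YSS} F. Yu, L. Shen, and G. Song, \emph{Hyperparameter estimation for sparse Bayesian learning models}, SIAM/ASA J. Uncertain. Quantif., 12 (2024).
\bibitem{ZZ} C.-H. Zhang and T. Zhang, \emph{A general theory of concave regularization for high-dimensional sparse estimation problems}, Statist. Sci., 27 (2012).
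\end{thebibliography}

\appendix
\section{Computational Properties of EM}\label{app:EM}
\begin{proof}[Proof of Lemma \ref{lem:EM}]
(i) The two inequalities follow from $AD_\theta A^T\preceq\Sigma$. The Sherman--Morrison formula gives $b_j=\tilde b_j/(1+\theta_j\tilde b_j)$, which implies the three identities.

(ii) The equality follows from $1-\rho_j=\theta_j(b_j-q_j^2)$, and the lower bound from $1/\rho_j-1\ge1-\rho_j$. For the upper bound, use $v_j\le\theta_j$ to write
\[
\frac1{\theta_j^+}=\frac1{v_j}-\frac{u_j^2}{v_j(v_j+u_j^2)}\le\frac1{v_j}-\frac{u_j^2}{\theta_j(\theta_j+u_j^2)}=\frac1{\theta_j}+\tilde b_j-\frac{q_j^2}{1+p_j}.
\]

(iii) For $\lambda>0$,
\begin{gather*}
E(\theta)=\min_x\Bigl\{\frac{\|y-Ax\|^2}\lambda+\sum_j\frac{x_j^2}{\theta_j}\Bigr\},\\
\log\det\Sigma-\sum_j\log\theta_j=n\log\lambda+\log\det\bigl(D_\theta^{-1}+A^TA/\lambda\bigr).
\end{gather*}
Both expressions are concave in the variables $1/\theta_j$, with partial derivatives $u_j^2$ and $v_j$ respectively. The tangent bound for the first expression is the first claim. Adding the two tangent bounds gives
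\[
\Ls(\theta')-\Ls(\theta)\le\sum_{j\in J}\Bigl[\log\rho_j+\theta_j^+\Bigl(\frac1{\theta_j^+}-\frac1{\theta_j}\Bigr)\Bigr],
\]
which is the second. The case $\lambda=0$ follows by letting $\lambda\downarrow0$.
\end{proof}

\section{Regular Maps and Approximate Decomposability}\label{app:decomp}
\begin{proof}[Proof of Lemma \ref{lem:random}]
Taking $C\ge\delta^{-2}$ gives $n\le\delta^2d$. Condition (A1) is the restricted isometry property of sub-Gaussian matrices, which holds with probability at least $1-2e^{-cn}$ when $n\ge Cm\log(ed/m)$ \cite[Theorem 9.2]{FR}.

For (A2) we use \cite[Theorem 5.39]{Vershynin}. For a fixed $J$ with $|J|\ge n$, with probability at least $1-2e^{-c_\kappa x^2}$, all singular values of $\sqrt nA_J^T$ lie within $C_\kappa\sqrt n+x$ of $\sqrt{|J|}$. Taking $J=\{1,\dots,d\}$ and $x=\sqrt n$ gives the first part. There are at most $\exp(\delta d\log(e/\delta))$ sets of size $\lfloor\delta d\rfloor$. A union bound with $x^2=2c_\kappa^{-1}\delta d\log(e/\delta)$ shows that, with probability at least $1-2e^{-n}$, all of them satisfy $n\|A_J\|^2\le C'_\kappa\delta d\log(e/\delta)$. This is at most $\sqrt\delta\,d$ for small $\delta$.

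For (A3), let $Y_j:=A_jA_j^T-I/n$ and
\[
Z:=\sup_{0\preceq M\preceq I}\frac1d\sum_{j=1}^d\min\bigl(|\Tr(MY_j)|,1\bigr).
\]
Independence and bounded fourth moments give $\mathbb E\,[\Tr(MY_j)]^2\lesssim\|M\|_F^2/n^2\le1/n$ and $\mathbb E\|Y_j\|_F^2\lesssim1$. Let $\chi_j$ be independent random signs. The symmetrization and contraction inequalities \cite{Wainwright}, together with $\|M\|_F\le\sqrt n$, give
\[
\mathbb EZ\lesssim\frac1{\sqrt n}+\frac{\sqrt n}d\,\mathbb E\Bigl\|\sum_j\chi_jY_j\Bigr\|_F\lesssim\frac1{\sqrt n}+\sqrt{\frac nd}.
\]
Thus $\mathbb EZ\le\delta^2/8$ for $C$ large. Changing one column changes $Z$ by at most $1/d$. By the bounded differences inequality, $Z\le\delta^2/4$ with probability at least $1-e^{-\delta^4d/32}$. On that event, for each $0\preceq M\preceq I$, at most $dZ/\delta\le\delta d/4$ indices satisfy $|\Tr(MY_j)|>\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decomp}]
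Let $J$ be the union of $T$ and the exceptional set in (F1). Then $|J|\le n+\delta d/2\le\delta d$. By (A2),
\[
\Bigl(\lambda+\frac\eta2\Bigl(\frac12-\sqrt\delta\Bigr)\frac dn\Bigr)I\preceq B_T\preceq\Bigl(\lambda+\bigl(4+480\sqrt\delta\bigr)\frac{d\eta}n\Bigr)I,
\]
which implies \eqref{eq:bulk}. By (A1), the eigenvalues of $H:=A_T^TB_T^{-1}A_T$ then lie between $1/(10\nu)$ and $16/\nu$. Since $\Sigma=B_T+A_TD_TA_T^T$,
\begin{equation}\label{eq:woodbury}
(A_T^T\Sigma^{-1}A_T)^{-1}=D_T+H^{-1},\qquad \frac{\det\Sigma}{\det B_T}=\det\bigl(I+D_T^{1/2}HD_T^{1/2}\bigr).
\end{equation}
These identities give \eqref{eq:quad} and, because $\log16<3$, also \eqref{eq:logdet}.
\end{proof}

We record the consequences needed for the main theorem.

\begin{lemma}\label{lem:static}
In the setting of Lemma \ref{lem:decomp}, suppose that $\|\eps\|^2\le s\nu$, and write $E=E(\theta)$. Then:
\begin{enumerate}[(a)]
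\item $\frac1{10\nu}\le\frac1n\Tr\Sigma^{-1}\le\|\Sigma^{-1}\|\le\frac8\nu$.
\item For all $j$, we have $b_j\ge1/(\theta_j+10\nu)$, $\tilde b_j\le16/\nu$, $\ell_j\le16\theta_j/\nu$, and $v_j\le10\nu$.
\item $\nu\sum_{j\in J}q_j^2\le16E$ whenever $|J|\le m$.
\item $\sum_{j\in S}(\us_j)^2/(\theta_j+\nu)\lesssim E+s$.
\item $\|u(\theta)-\us\|^2\lesssim\nu(E+s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=T(\theta,\eta)$.

(a) We have $\Sigma\succeq B_T$, and $\Sigma-B_T$ has rank at most $m\le n/2$. By \eqref{eq:bulk}, all eigenvalues of $\Sigma$ are at least $\nu/8$, and at least half of them are at most $5\nu$.

(b) Invert \eqref{eq:quad} for the set $T\cup\{j\}$ and read off the $j$th diagonal entry. This gives $\theta_j+\nu/16\le1/b_j\le\theta_j+10\nu$. The claims follow from Lemma \ref{lem:EM}(i).

(c) Put $U=T\cup J$. The quantity $q_U^T(A_U^T\Sigma^{-1}A_U)^{-1}q_U$ is the squared norm of an orthogonal projection of $\Sigma^{-1/2}y$, so it is at most $E$. Now apply \eqref{eq:quad}.

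(d) By \eqref{eq:quad} and (a), the sum is at most $10\|\Sigma^{-1/2}(y-\eps)\|^2\le20E+160s$.

(e) We have $A_T(u_T-\us_T)=\eps-B_T\Sigma^{-1}y$. Since $B_T\preceq\Sigma$, inequality \eqref{eq:bulk} gives $\|B_T\Sigma^{-1}y\|^2\le5\nu E$. Hence (A1) bounds the error on $T$. Off $T$, we have $\sum_{j\notin T}u_j^2=\sum_{j\notin T}\theta_jp_j\le480\eta E\le\nu E$.
\end{proof}

\section{Proof of the General Bound}\label{app:main}
We prove Theorem \ref{thm:main} by induction. The vector $\theta^0$ has floor $\eta_0$. Suppose that $\|\eps\|^2\le s\nu_t$ and that $\theta^i$ has floor $\eta_i$ for all $i\le t$. Then Lemma \ref{lem:static} applies at every $i\le t$, and part (a) gives \eqref{eq:clock} at those times. We show that $\theta^{t+1}$ has floor $\eta_{t+1}$ and that \eqref{eq:mainbound} holds at time $t$.

The constant $K$ is chosen in Step 5, and $\delta_0$ is chosen last. In Steps 1--5, no constant, implied or named, depends on $K$ or $\delta$. The phrase ``for small $\delta$'' refers to a threshold that may depend on $K$. We write
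\[
h_i:=\eta_i/\nu_i\le\delta^2,\qquad T_i:=T(\theta^i,\eta_i),\qquad \Delta^i:=u^i-\us,\qquad E_i:=E(\theta^i),\qquad P_i:=\sum_{j\in S}p_j(\theta^i).
\]
Steps 2--4 combine two potentials to show that $E_i$ is of order $s$ on average. Step 5 deduces that few variances can leave the floor, and Step 6 removes the averaging.

\subsection*{Step 1: One-step estimates}
By \eqref{eq:clock}, for $i\le t$,
\begin{equation}\label{eq:slow}
\frac{\nu_i}{\nu_{i+1}}\le\frac{\eta_i}{\eta_{i+1}}\le1+8h_i\le2,\qquad \sum_{i\le t}\frac1{\nu_i}\le\frac{10}{\eta_{t+1}}\le\frac{20}{\eta_t}.
\end{equation}
By \eqref{eq:precision} and Lemma \ref{lem:static}(b), each increment of $1/\theta_j^i$ is at most $16/\nu_i$, which is at most $160$ times the increment of $1/\eta_i$. Also $v_j(\theta^i)\le10\nu_i\le20\nu_{i+1}$. Hence, for $i\le t$,
\begin{equation}\label{eq:range}
\theta_j^i\ge\eta_i/160,\qquad \theta_j^{i+1}\le(u_j^i)^2+20\nu_{i+1}.
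\end{equation}
For $j\notin T_i$ we have $\ell_j(\theta^i)\le7680h_i\le1/2$, and so $(u_j^i)^2/\theta_j^{i+1}\le2p_j(\theta^i)$. For $j\in T_i$ this ratio is at most $1$. By Lemma \ref{lem:EM}(i) and (iii), any $\theta'$ obtained by updating some or all coordinates of $\theta^i$ satisfies
\begin{equation}\label{eq:growth}
E(\theta')\le2E_i+m.
\end{equation}
Finally, $E_0\le8\|y\|^2/\nu_0\le8s$.

\subsection*{Step 2: A potential for the active coordinates}
Let $\Psi(\theta,T):=\Ls(\theta)-\log\det B_T(\theta)$. For $i\le t$, define
\[
G_i:=\Psi(\theta^i,T_i)-\sum_{j\in S}\log\Bigl(1+\frac{(\us_j)^2}{\nu_i}\Bigr)+C_0m.
\]
We claim that, for a suitable universal $C_0$,
\begin{equation}\label{eq:Gbounds}
G_i\ge E_i/2\quad(i\le t),\qquad G_0\lesssim m,\qquad G_{i+1}\lesssim E_i+m\quad(i<t).
\end{equation}
Indeed, the inequality $\log(1+x)\le\sqrt x$ and Lemma \ref{lem:static}(d) give
\[
\sum_{j\in S}\log\frac{\nu_i+(\us_j)^2}{\nu_i+\theta_j^i}\le\sum_{j\in S}\frac{|\us_j|}{\sqrt{\nu_i+\theta_j^i}}\le C\sqrt{s(E_i+s)}\le\frac{E_i}2+C's.
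\]
With \eqref{eq:logdet}, this proves the first bound. The second follows from \eqref{eq:logdet}, $\eta_0\le\nu_0$ and $E_0\le8s$. For the third, \eqref{eq:range} implies
\[
1+\frac{\theta_j^{i+1}}{\nu_{i+1}}\le21\Bigl(1+\frac{(\us_j)^2}{\nu_{i+1}}\Bigr)\Bigl(1+\frac{(\Delta_j^i)^2}{\nu_{i+1}}\Bigr).
\]
Thus $G_{i+1}\lesssim m+\|\Delta^i\|^2/\nu_{i+1}+E_{i+1}$ by \eqref{eq:logdet}. Lemma \ref{lem:static}(e) and \eqref{eq:growth} finish the proof of \eqref{eq:Gbounds}.

Next we show that, for $i<t$,
\begin{equation}\label{eq:Gdescent}
G_{i+1}\le G_i-(P_i/2-s)_++Ch_i(E_i+m).
\end{equation}
Let $T=T_i\cup T_{i+1}$, and let $\theta'$ equal $\theta^{i+1}$ on $T$ and $\theta^i$ elsewhere. We make four comparisons.
\begin{enumerate}[(1)]
\item By concavity of $\log\det$ and \eqref{eq:bulk},
\[
\Psi(\theta^i,T)-\Psi(\theta^i,T_i)\le\sum_{j\in T\setminus T_i}\theta_j^iA_j^TB_T(\theta^i)^{-1}A_j\lesssim h_im.
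\]
\item We have $B_T(\theta')=B_T(\theta^i)$. Also $\rho_j\ge p_j$ and $\rho-1-\log\rho\ge(\rho/2-1)_+$. So Lemma \ref{lem:EM}(iii) gives $\Psi(\theta',T)\le\Psi(\theta^i,T)-(P_i/2-s)_+$.
\item Off $T$ we have $\theta_j^{i+1}\ge(1-7680h_i)\theta_j^i$. Passing from $\theta'$ to $\theta^{i+1}$ therefore increases $B_T^{-1}$ and $\Sigma^{-1}$ by a factor of at most $1+Ch_i$ in the semidefinite order. By \eqref{eq:woodbury} and \eqref{eq:growth}, $\Psi(\theta^{i+1},T)\le\Psi(\theta',T)+Ch_i(E_i+m)$.
\item Since $B_{T_{i+1}}\succeq B_T$, we have $\Psi(\theta^{i+1},T_{i+1})\le\Psi(\theta^{i+1},T)$.
\end{enumerate}
The sum subtracted in the definition of $G_i$ is nondecreasing in $i$, so \eqref{eq:Gdescent} follows.

\subsection*{Step 3: A potential for the unrecovered signal}
Let $F_i:=\sum_{j\in S}(\us_j)^2/\theta_j^i$. By \eqref{eq:range}, $h_i/\theta_j^i\le161/(\theta_j^i+\nu_i)$. Lemma \ref{lem:static}(d) then gives
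\begin{equation}\label{eq:Fbound}
h_iF_i\lesssim E_i+s.
\end{equation}
Fix $i\le t$ and omit it from the notation. Let $j\in S$. If $\theta_j\le\nu$, then \eqref{eq:precision} gives
\[
\frac{(\us_j)^2}{\theta_j^+}-\frac{(\us_j)^2}{\theta_j}\le\frac{32(\us_j)^2}{\theta_j+\nu}-\frac{(\us_jq_j)^2}{1+p_j}.
\]
If $\theta_j>\nu$, then $1/v_j=1/\theta_j+\tilde b_j\le17/\nu$, and so
\[
\frac{(\us_j)^2}{\theta_j^+}\le\frac{2u_j^2+2\Delta_j^2}{u_j^2+v_j}\le2+\frac{34\Delta_j^2}{\nu}.
\]
For $\tau\in(0,1]$, let $S_0:=\{j\in S:\theta_j\le\tau\nu\}$. Summing over $S$ and using Lemma \ref{lem:static}(d) and (e), we find
\begin{equation}\label{eq:Fstep}
F_{i+1}\le F_i+C(E+s)-\Gamma,\qquad \Gamma:=\sum_{j\in S_0}\frac{(\us_jq_j)^2}{1+p_j},
\end{equation}
with $C$ independent of $\tau$. We claim that, again with a constant independent of $\tau$,
\begin{equation}\label{eq:gain}
E\lesssim\tau\Gamma+(P+s)/\tau.
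\end{equation}
This is trivial unless $s\le\tau E$, which we now assume. Write $E=\sum_{j\in S}\us_jq_j+\eps^T\Sigma^{-1}y$. Lemma \ref{lem:static}(c) gives $\sum_{j\in S_0}p_j\le16\tau E$. On $S\setminus S_0$ we have $\theta_j\ge\tau(\theta_j+\nu)/2$. By Cauchy--Schwarz and Lemma \ref{lem:static}(a) and (d),
\begin{align*}
\sum_{j\in S_0}|\us_jq_j|&\le\sqrt{\Gamma\,(s+16\tau E)}\lesssim\sqrt{\tau\Gamma E},\\
\sum_{j\in S\setminus S_0}|\us_jq_j|&\le\Bigl(P\sum_{j\in S\setminus S_0}\frac{(\us_j)^2}{\theta_j}\Bigr)^{1/2}\lesssim\sqrt{PE/\tau},\\
|\eps^T\Sigma^{-1}y|&\le\sqrt{8sE}.
\end{align*}
Adding these bounds and dividing by $\sqrt E$ proves \eqref{eq:gain}.

Insert \eqref{eq:gain} into \eqref{eq:Fstep} and take $\tau$ small. For every $\Lambda>0$ we obtain a constant $C_\Lambda$, depending only on $\Lambda$, such that
\begin{equation}\label{eq:Fdescent}
F_{i+1}\le F_i-\Lambda E_i+C_\Lambda(P_i+s).
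\end{equation}

\subsection*{Step 4: An averaged bound}
Let $\Phi_i:=F_i+2C_\Lambda G_i$, which is nonnegative by \eqref{eq:Gbounds}. Recall that $m=Ks$ and $h_i\le\delta^2$. For $i<t$ and small $\delta$, inequalities \eqref{eq:Gdescent} and \eqref{eq:Fdescent} give
\[
\Phi_{i+1}\le\Phi_i-(\Lambda-1)E_i+(3C_\Lambda+1)s.
\]
By \eqref{eq:Fbound} and \eqref{eq:Fstep}, $h_iF_{i+1}\lesssim E_i+s$. By \eqref{eq:Gbounds}, $2C_\Lambda h_iG_{i+1}\le E_i+s$ for small $\delta$. Hence $h_i\Phi_{i+1}\le C_1(E_i+s)$, where $C_1$ does not depend on $\Lambda$. Fix $\Lambda:=8C_1+2$. Then \eqref{eq:slow} yields
\[
\frac{\Phi_{i+1}}{\nu_{i+1}}\le\frac{(1+8h_i)\Phi_{i+1}}{\nu_i}\le\frac{\Phi_i-E_i+Cs}{\nu_i}.
\]
For small $\delta$, \eqref{eq:Gbounds} and \eqref{eq:Fbound} also give $\Phi_0/\nu_0=h_0\Phi_0/\eta_0\lesssim s/\eta_0$. Summing over $i<t$ and using $\Phi_t\ge0$, we obtain $\sum_{i<t}E_i/\nu_i\lesssim s/\eta_t$.

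The term $i=t$ obeys the same bound. For $t=0$ this follows from $E_0\le8s$. For $t\ge1$, \eqref{eq:growth} gives $E_t/\nu_t\le4E_{t-1}/\nu_{t-1}+mh_t/\eta_t$, and $mh_t\le s$ for small $\delta$. With \eqref{eq:slow} we conclude that
\begin{equation}\label{eq:budget}
\sum_{i\le t}\frac{E_i+s}{\nu_i}\lesssim\frac s{\eta_t}.
\end{equation}

\subsection*{Step 5: The floor is preserved}
Write $\eta:=\eta_{t+1}$ and define
\[
M:=\sum_{i\le t}\Sigma(\theta^i)^{-1},\qquad Q_j:=\sum_{i\le t}q_j(\theta^i)^2,\qquad W_j:=\sum_{i\le t}\ell_j(\theta^i)\,\tilde b_j(\theta^i).
\]
Summing \eqref{eq:precision} and using Lemma \ref{lem:EM}(i),
\begin{equation}\label{eq:sum}
-Q_j\le\frac1{\theta_j^{t+1}}-\frac1{\eta_0}-A_j^TMA_j\le W_j.
\end{equation}
By Lemma \ref{lem:static}(c) and \eqref{eq:budget}, there is a universal $C_2$ such that
\begin{equation}\label{eq:Q}
\sum_{j\in J}Q_j\le\frac{C_2s}\eta\qquad\text{whenever }|J|\le m.
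\end{equation}

We first verify (F2). For $j\notin S$ and $i\le t$, Lemma \ref{lem:static}(b) and \eqref{eq:range} give, with the convention $\Delta^{-1}:=0$,
\[
b_j(\theta^i)\ge\frac1{30\nu_i+(\Delta_j^{i-1})^2}\ge\frac1{30\nu_i}-\frac{(\Delta_j^{i-1})^2}{\nu_i^2}.
\]
By \eqref{eq:clock}, $\sum_{i\le t}1/(30\nu_i)\ge(1/\eta-1/\eta_0)/240$. By Lemma \ref{lem:static}(e), \eqref{eq:slow} and \eqref{eq:budget}, $\sum_{i\le t}\|\Delta^{i-1}\|^2/\nu_i^2\lesssim s/\eta$. Combining these with \eqref{eq:sum} and \eqref{eq:Q}, there is a universal $C_3\ge C_2$ such that
\[
\sum_{j\in J}\frac1{\theta_j^{t+1}}\ge\frac{|J|}{240\eta}-\frac{C_3s}\eta\qquad\text{for all }J\subset S^c\text{ with }|J|\le m.
\]
If $\theta_j^{t+1}>480\eta$ for all $j$ in such a set $J$, it follows that $|J|\le480C_3s$. Fix
\[
K:=\lceil480C_3\rceil+1.
\]
Then $|J|\le m-s$, so no such set has $m$ elements. Hence at most $m-s$ indices outside $S$ satisfy $\theta_j^{t+1}>480\eta$, which is (F2).

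We now verify (F1). By \eqref{eq:eta}, $\frac1n\Tr M=1/\eta-1/\eta_0$. So \eqref{eq:sum} gives
\[
\Bigl|\frac1{\theta_j^{t+1}}-\frac1\eta\Bigr|\le\Bigl|A_j^TMA_j-\frac1n\Tr M\Bigr|+\max(Q_j,W_j).
\]
We count the indices for which each of the three quantities on the right exceeds $1/(4\eta)$.
\begin{itemize}
\item By Lemma \ref{lem:static}(a) and \eqref{eq:slow}, $\|M\|\le80/\eta$. By (A3), the first quantity does so for at most $\delta d/4$ indices.
\item By \eqref{eq:Q} and $K>4C_2$, the quantity $Q_j$ does so for fewer than $m\le n$ indices.
\item Since $\sum_j\ell_j\le n$ and $\tilde b_j(\theta^i)\le16/\nu_i$, we have $\sum_jW_j\le160n/\eta$. So $W_j$ does so for at most $640n$ indices.
\end{itemize}
Together these are at most $\delta d/4+641\delta^2d\le\delta d/2$ indices. All others satisfy $|1/\theta_j^{t+1}-1/\eta|\le1/(2\eta)$, which implies (F1). Thus $\theta^{t+1}$ has floor $\eta_{t+1}$.

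\subsection*{Step 6: The bound at time $t$}
Now that $K$ is fixed, $m\asymp s$. Let $t_0$ be the smallest index with $\eta_{t_0}\le2\eta_t$. By \eqref{eq:budget},
\begin{equation}\label{eq:window}
\sum_{i=t_0}^th_i(E_i+s)\le2\eta_t\sum_{i\le t}\frac{E_i+s}{\nu_i}\lesssim s.
\end{equation}
Hence \eqref{eq:Gdescent} gives $G_t\le G_i+Cs$ for all $t_0\le i\le t$. If $t_0=0$, then $G_t\lesssim s$ by \eqref{eq:Gbounds}.

If $t_0\ge1$, then $\eta_{t_0}\ge\eta_{t_0-1}/(1+8\delta^2)\ge\frac32\eta_t$. So $t_0<t$, and \eqref{eq:slow} gives
\[
\sum_{i=t_0}^{t-1}h_i\ge\frac18\log\frac{\eta_{t_0}}{\eta_t}\ge\frac18\log\frac32.
\]
By \eqref{eq:window}, some $i$ with $t_0\le i<t$ has $E_i\lesssim s$. For that index $G_{i+1}\lesssim s$ by \eqref{eq:Gbounds}, and again $G_t\lesssim s$.

In both cases $E_t\le2G_t\lesssim s$. Lemma \ref{lem:static}(e) gives $\|u^t-\us\|^2\lesssim s\nu_t$, which is \eqref{eq:mainbound}. This completes the induction and the proof of Theorem \ref{thm:main}. \qed

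\end{document}
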